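\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{unnumberedproposition}{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ent}{\mathbf{H}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{The growth of Duskin nerves and of complicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

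\begin{abstract}
We show that the number of $n$-simplices of a complicial set is either polynomial in $n$, or exponential, or between $2^{\Omega(n\log n)}$ and $2^{O(n^{3/2})}$, or at least $2^{\Omega(n^2)}$. In the first three cases the complicial set is the Duskin nerve of a finite strict $2$-category, and the exponent $3/2$ is attained.
\end{abstract}

\maketitle

\tableofcontents

\section*{Overview of results}

The nerve of a strict $\omega$-category was introduced by Street \cite{Street}, and its $2$-dimensional case was analyzed by Duskin \cite{Duskin}. Verity \cite{VerityAMS} characterized these nerves by the existence of unique fillers for certain horns. Dropping uniqueness leads to \emph{complicial sets} \cite{VerityI}, which Loubaton \cite{Loubaton} showed to provide a model for $(\infty,n)$-categories. Kan complexes, quasi-categories and Street nerves all underlie complicial sets.

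The nerve of a higher category is hard to predict, even in the smallest examples. Buckley, Garner, Lack and Street \cite{BGLS} found a $2$-category with one object and two $1$-cells whose simplices are counted by the Catalan numbers. Ozornova and Rovelli \cite{OR} discovered that the Duskin nerve of the free $2$-cell is infinite-dimensional, and described the nerves of all objects of Joyal's category $\Theta_2$ in terms of matrices. In these examples a simplex is encoded by a few lattice paths, so there are at most exponentially many $n$-simplices. On the other hand, reversing the $2$-cells in the Catalan example produces a nerve with $2^{\Theta(n^2)}$ simplices of dimension $n$.

This raises the question of which sizes are possible, and of which higher categories have a small nerve. The following example, constructed in Appendix~\ref{appendix}, shows that there is more than the two behaviours above.

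\begin{unnumberedproposition}
There is a finite $2$-category whose Duskin nerve has $2^{\Theta(n^{3/2})}$ simplices of dimension $n$.
\end{unnumberedproposition}

Our main result says that this example sits at the edge of a gap, which no higher category can enter, whether strict or weak and whatever its dimension. We call a category \emph{loop-free} if every morphism $b\to c$ for which there exists a morphism $c\to b$ is an identity.

\begin{thmalph}\label{ThmA}
Let $X$ be a complicial set with finitely many simplices in each dimension. Exactly one of the following holds.
\begin{enumerate}[leftmargin=*]
\item $X$ is the nerve of a finite loop-free category, and $|X_n|$ is a polynomial in $n$.
\item $\log|X_n|=\Theta(n)$.
\item $\log|X_n|=\Omega(n\log n)$ and $\log|X_n|=O(n^{3/2})$.
\item $\log|X_n|=\Omega(n^2)$.
\end{enumerate}
In the first three cases, the simplicial set $X$ is the Duskin nerve of a finite strict $2$-category with loop-free hom-categories. All cases occur, and each of the two bounds in \textup{(3)} is attained.
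\end{thmalph}

In particular, the infinite-dimensionality found in \cite{OR} occurs in every levelwise finite complicial set other than the nerves of loop-free $1$-categories.

The reduction to $2$-categories is carried out in Section~\ref{section4}. For a finite $2$-category $\cC$, we consider in Section~\ref{section1} the ways of inserting one new vertex at a given place of a given simplex with at most $m$ vertices. These form a preorder, and we let $R(m)$ be the largest size of an equivalence class. This function decides the growth of the nerve $N\cC$, as we prove in Section~\ref{section2}.

\begin{thmalph}\label{ThmB}
Let $\cC$ be a finite $2$-category.
\begin{enumerate}[leftmargin=*]
\item If $R$ is bounded, then $\log|N_n\cC|=O(n)$.
\item If $R$ is unbounded but bounded by a polynomial, then $\log|N_n\cC|$ is $\Omega(n\log n)$ and $O(n^{3/2})$. It is $\Theta(n\log n)$ if $\cC$ is locally posetal.
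\item Otherwise, $\log|N_n\cC|=\Omega(n^2)$.
\end{enumerate}
\end{thmalph}

The objects of $\Theta_2$ and the Catalan example are locally posetal, meaning that their hom-categories are posets. For such $2$-categories we obtain in Section~\ref{section3} a classification which can be read off the composition table. Consider distinct parallel $1$-cells $b,c$, idempotent $1$-cells $e$ on their source and $e'$ on their target, and the eight inequalities
\begin{equation}\label{eight}\tag{$*$}
eb,\ ec,\ be',\ ce'\ \le\ b
\qquad\text{and}\qquad
eb,\ ec,\ be',\ ce'\ \le\ c,
\end{equation}
where composition is written in diagrammatic order. We call $(b,c)$ a \emph{free pair} if all eight hold for some $e,e'$. We call it a \emph{threshold pair} if for some $e,e'$ they hold with at most one exception, which is $ec\le b$ or $ce'\le b$.

\begin{thmalph}\label{ThmC}
Let $\cC$ be a finite locally posetal $2$-category. Then $\log|N_n\cC|$ is $\Theta(n^2)$ if $\cC$ has a free pair, $\Theta(n\log n)$ if it has a threshold pair but no free pair, and $O(n)$ if it has no threshold pair.
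\end{thmalph}

Jumps in growth are a familiar theme for hereditary classes of ordered structures. For ordered binary structures, the jump from polynomial to exponential growth is proved in \cite{Klazar}, and the jump from exponential to factorial growth, conjectured in \cite{BBM}, is proved in \cite{TwinWidth}. These results already give the existence of the two lower jumps in the locally posetal case, where a simplex is determined by its edges; we do not use them. The upper gap has no counterpart for general hereditary classes, since the classes of $K_{t,t}$-free graphs have exponents smaller than $2$ and arbitrarily close to it.

Our main tools are Simon's factorization forest theorem \cite{Simon} and the Sauer--Shelah lemma \cite{Sauer,Shelah}. Detecting growth by loops is an idea from the theory of ambiguity of automata \cite{WS}. The exponent $3/2$ comes from the inequality between the internal and external information of a communication protocol \cite{BBCR}.

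We note two limits of the results. The numbers $|X_n|$ depend on the simplicial set $X$, and not only on the higher category that it presents. Moreover, we do not know whether an order of growth strictly between $n\log n$ and $n^{3/2}$ occurs in Theorem~\ref{ThmA}(3).

\section{Recurrent classes in the Duskin nerve}\label{section1}

Let $\cC$ be a non-empty strict $2$-category with finitely many cells, and let $h$ be the number of its $1$-cells. Horizontal composition is written by juxtaposition in diagrammatic order, and vertical composition by $\circ$ in the usual order. Implied constants depend only on $\cC$.

\begin{defn}
Let $V$ be a finite linearly ordered set. A \emph{$V$-simplex} $F$ consists of objects $F_i$ for $i\in V$, $1$-cells $f_{ij}\colon F_i\to F_j$ for $i<j$, and $2$-cells $\mu_{ijk}\colon f_{ij}f_{jk}\Rightarrow f_{ik}$ for $i<j<k$, subject to the associativity equations
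\[
\mu_{ikl}\circ(\mu_{ijk}f_{kl})=\mu_{ijl}\circ(f_{ij}\mu_{jkl})\qquad\text{for }i<j<k<l.
\]
The \emph{Duskin nerve} $N\cC$ has the $[n]$-simplices as its set $N_n\cC$ of $n$-simplices.
\end{defn}

\begin{rmk}
The convention of \cite{OR} is obtained by reversing the $2$-cells of $\cC$. We put $f_{ii}=\id$, and let $\mu_{ijk}$ be the identity if two indices agree. By associativity, for $i_0\le\dots\le i_r$ all composites of the $\mu$'s from $f_{i_0i_1}\cdots f_{i_{r-1}i_r}$ to $f_{i_0i_r}$ agree. We call this $2$-cell \emph{canonical}. Since degeneracies are injective, $|N_n\cC|$ is non-decreasing in $n$.
\end{rmk}

\begin{defn}
A \emph{base} is a $V$-simplex $B$ together with a decomposition of $V$ into two possibly empty parts $V_-<V_+$. An \emph{extension} of $B$ by a linearly ordered set $T$ is a simplex on $V_-<T<V_+$ which restricts to $B$. A \emph{column} is an extension by one vertex. For columns $M,M'$ we write $M\to M'$ if some extension by $\{0<1\}$ restricts to $M$ at $0$ and to $M'$ at $1$.
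\end{defn}

\begin{lem}\label{concatenation}
If $M_0\to M_1\to\dots\to M_t$, then some extension by $[t]$ restricts to $M_p$ at each $p\in[t]$.
\end{lem}

\begin{proof}
Choose extensions by the sets $\{p-1<p\}$. For $p<q$ in $[t]$ let $f_{pq}$ be the composite of the chosen edges, and take identity $2$-cells on triples in $[t]$. For $i\in V_-$, $j\in V_+$ and $p<q-1$ put recursively
\[
\mu_{ipq}=\mu_{i,q-1,q}\circ(\mu_{i,p,q-1}f_{q-1,q}),\qquad
\mu_{pqj}=\mu_{p,q-1,j}\circ(f_{p,q-1}\mu_{q-1,q,j}).
\]
The equations involving at most one vertex of $[t]$ hold by hypothesis, and those involving at least three hold by construction. Those involving exactly two vertices $p<q$ follow by induction on $q-p$ from the equations for $(p,q-1)$ and $(q-1,q)$ and the interchange law.
\end{proof}

The relation $\to$ is therefore transitive, and degeneracies show that it is reflexive.

\begin{defn}
A \emph{recurrent class} is an equivalence class of columns for the relation $M\to M'\to M$. The \emph{recurrence function} $R(m)$ is the largest size of a recurrent class over a base with at most $m$ vertices.
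\end{defn}

Restriction to a subset of $V$ maps each recurrent class into a recurrent class. Lemma~\ref{concatenation} applies to every sequence of members of one recurrent class, so
\begin{equation}\label{lower}
|N_{2m}\cC|\ge R(m)^m.
\end{equation}

The following combinatorial lemma will be used several times.

\begin{lem}\label{functions}
Let $\Phi$ be a set of functions $\Lambda\to\Sigma$ between finite sets, and let $d\ge1$.
\begin{enumerate}[leftmargin=*]
\item If $|\Phi|>|\Sigma|^d$, there are distinct $s_1,\dots,s_d\in\Lambda$ and $\varphi_1,\dots,\varphi_d\in\Phi$ with $\varphi_p(s_p)\ne\varphi_q(s_p)$ for $p<q$. In particular, $\Phi$ has at least $m$ restrictions to any $m$ of the $s_p$.
\item If $|\Phi|>(1+|\Lambda||\Sigma|)^d$, there are a $d$-element set $S\subset\Lambda$ and elements $b_s\in\Sigma$ such that every subset of $S$ has the form $\{s\in S\mid\varphi(s)=b_s\}$ with $\varphi\in\Phi$. In particular, $\Phi$ has at least $2^m$ restrictions to any $m$ elements of $S$.
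\end{enumerate}
\end{lem}

\begin{proof}
For (1), start from $\Phi_0=\Phi$. Choose $s_p$ at which the members of $\Phi_{p-1}$ do not all agree, let $\Phi_p$ consist of those taking a fixed most frequent value there, and choose $\varphi_p\in\Phi_{p-1}\setminus\Phi_p$. Since $|\Phi_p|\ge|\Phi_{p-1}|/|\Sigma|$, this can be done $d$ times. Part (2) is the Sauer--Shelah lemma \cite{Sauer,Shelah} applied to the graphs of the functions, as subsets of $\Lambda\times\Sigma$.
\end{proof}

\begin{prop}\label{lowerbounds}
If $R$ is unbounded, then $R(2m)\ge m$ for all $m$, and $\log|N_n\cC|=\Omega(n\log n)$. If $R$ is not bounded by a polynomial, then $R(2m)\ge2^m$ for all $m$, and $\log|N_n\cC|=\Omega(n^2)$.
\end{prop}

\begin{proof}
Regard a column as a function on the set $\Lambda$ of subsets of $V$ with at most two elements, whose value is the face spanned by the subset and the new vertex. The values lie in the fixed finite set $N_0\cC\amalg N_1\cC\amalg N_2\cC$, and $|\Lambda|\le(|V|+1)^2$. Apply Lemma~\ref{functions} with $d=m$ to a sufficiently large recurrent class, and restrict the base to the at most $2m$ vertices involved. This gives the bounds on $R$, and \eqref{lower} gives the others.
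\end{proof}

\begin{lem}\label{loopfree}
If $R$ is bounded by a polynomial, then every hom-category of $\cC$ is loop-free.
\end{lem}

\begin{proof}
Suppose that $\alpha\colon b\to c$ and $\beta\colon c\to b$ are morphisms of $\cD=\Map_{\cC}(x,y)$, and that $\alpha$ is not an identity. After replacing $\beta$ by a suitable $\beta\circ(\alpha\circ\beta)^k$, the morphism $\varepsilon=\beta\circ\alpha$ is idempotent.

Take as base the degenerate simplex at $x$ with $2m+1$ vertices, all in $V_-$. A string of $2m$ composable morphisms of $\cD$ is a column, and a natural transformation between strings is an extension by two vertices joined by $\id_y$; these are matrices in the sense of \cite{OR}. Consider the $2^m$ strings made of $m$ pairs $(p,q)$, each equal to $(\alpha,\beta)$ or $(\id_b,\varepsilon)$. There is a natural transformation from any of them to any other. Its component is $\varepsilon$ at the ends of the pairs, and $p'\circ\varepsilon\circ q$ from the middle of a pair $(p,q)$ to the middle of the corresponding pair $(p',q')$. Hence $R(2m+1)\ge2^m$.
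\end{proof}

The next construction allows us to discard most of the information in a base.

\begin{const}\label{straightening}
Let $F$ be a $V$-simplex and let $I\subset V$ be convex. Suppose given $2$-cells $\gamma_{ij}\colon f'_{ij}\Rightarrow f_{ij}$ for consecutive elements $i<j$ of $I$. For arbitrary $i<j$ in $I$, let $f'_{ij}$ be the composite of the given $1$-cells, and let $\gamma_{ij}\colon f'_{ij}\Rightarrow f_{ij}$ be the horizontal composite of the given $2$-cells followed by the canonical $2$-cell.

The \emph{straightening} of $F$ along $I$ is obtained by replacing $f_{ij}$ with $f'_{ij}$ for $i,j\in I$, replacing $\mu$ with the identity on triples in $I$, and precomposing $\mu$ with the whiskered $\gamma$ on triples with exactly two vertices in $I$. This is a simplex. Indeed, an equation with two or three vertices in $I$ is the original equation precomposed with $\gamma$'s, since $\gamma_{ik}=\mu_{ijk}\circ(\gamma_{ij}\gamma_{jk})$. The other equations are unchanged or trivial.

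If $I$ is contained in $V_-$ or in $V_+$, the construction applies compatibly to a base and all its extensions. It therefore maps recurrent classes into recurrent classes.
\end{const}

\section{The Duskin nerve of $2$-categories with polynomial recurrence}\label{section2}

This section proves the upper bounds in Theorem~\ref{ThmB}, and we assume throughout that $R$ is bounded by a polynomial. By Lemma~\ref{loopfree}, the existence of a $2$-cell $b\Rightarrow c$ defines a partial order $b\le c$, and every $2$-cell $b\Rightarrow b$ is an identity.

We first add $O(n)$ auxiliary vertices to an $n$-simplex and arrange them in a tree of bounded height. We then reconstruct the simplex by induction on the depth in this tree.

The \emph{spine} of an $n$-simplex $F$, for $n\ge1$, is the word $f_{01},f_{12},\dots,f_{n-1,n}$. We write $g_{ij}=f_{i,i+1}\cdots f_{j-1,j}$ and $g_{ii}=\id$.

\begin{thm}[Simon \cite{Simon}]
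For every finite semigroup there is a constant $H$ with the following property. Every non-empty word in its elements is the sequence of leaves of a planar rooted tree of height at most $H$, in which every internal node has at least two children, and whenever a node has at least three children, the subwords below these children all multiply to one and the same idempotent.
\end{thm}

We apply this to the semigroup of $1$-cells of $\cC$, with a zero adjoined for undefined composites, and fix one such tree for each spine. Each node $v$ covers an interval $[l_v,r_v]\subset[n]$, and we put $e_v=g_{l_vr_v}$. We then attach the vertices of $[n]$ as new leaves: $[i,i]$ becomes a child of $[i,i+1]$ for $i<n$, and $[n,n]$ becomes a second child of $[n-1,n]$. The resulting tree has at most $3n$ nodes and height at most $H+1$.

A node counts as its own ancestor and descendant. Two nodes are \emph{nested} if one is an ancestor of the other. We write $x\prec y$ if $x$ and $y$ are not nested and $x$ lies to the left of $y$. This is a partial order, and it implies $r_x\le l_y$.

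\begin{defn}
A node is \emph{wide} if it has at least three children. A \emph{point} is a leaf or a child of a wide node; thus $e_x$ is idempotent for each point $x$. For points $x\prec y\prec z$ we put
\[
f_{xy}=e_x\,f_{r_xl_y}\,e_y,
\]
and we let $\mu_{xyz}$ be the whiskered canonical $2$-cell
\[
f_{xy}f_{yz}=e_x\,f_{r_xl_y}\,g_{l_yr_y}\,f_{r_yl_z}\,e_z\Longrightarrow e_x\,f_{r_xl_z}\,e_z=f_{xz}.
\]
\end{defn}

By uniqueness of canonical $2$-cells, each $\prec$-chain $U$ of points carries a $U$-simplex $F|U$. The chain of leaves gives back $F$. The points of a given depth form a chain with at most $n+1$ elements. If $w\notin U$ and $U\cup\{w\}$ is a chain of points, then $w$ defines a column over $F|U$.

\begin{lem}\label{siblings}
Let $v\prec v'$ be children of a wide node. Then $f_{xv}\le f_{xv'}$ for all points $x\prec v$, and $f_{v'y}\le f_{vy}$ for all points $y\succ v'$. If a chain $U$ consists of such points $x,y$ for which equality holds, then $v$ and $v'$ define the same column over $F|U$.
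\end{lem}

\begin{proof}
Put $e=e_v=e_{v'}$. Since $g_{l_vl_{v'}}=e=g_{r_vr_{v'}}$, there are whiskered canonical $2$-cells
\[
\theta_x\colon f_{xv}=e_xf_{r_xl_v}g_{l_vl_{v'}}e\Rightarrow f_{xv'},\qquad
\theta_y\colon f_{v'y}=e\,g_{r_vr_{v'}}f_{r_{v'}l_y}e_y\Rightarrow f_{vy}.
\]
For $x\prec x'\prec v$ and $v'\prec y\prec y'$, uniqueness of canonical $2$-cells gives
\begin{align*}
\theta_x\circ\mu_{xx'v}&=\mu_{xx'v'}\circ(f_{xx'}\theta_{x'}),\\
\mu_{xvy}\circ(f_{xv}\theta_y)&=\mu_{xv'y}\circ(\theta_xf_{v'y}),\\
\mu_{vyy'}\circ(\theta_yf_{yy'})&=\theta_{y'}\circ\mu_{v'yy'}.
\end{align*}
For points of $U$ the $\theta$'s are endomorphisms, and hence identities.
\end{proof}

\begin{defn}
Let $x$ be a point. A node $v$ is \emph{quiet for $x$} if it is a child of a wide node, it has adjacent siblings $v^-\prec v\prec v^+$, and
\[
\text{either}\quad x\prec v^-\text{ and }f_{xv^-}=f_{xv^+},\qquad\text{or}\quad v^+\prec x\text{ and }f_{v^-x}=f_{v^+x}.
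\]
Every other node is \emph{loud for $x$}.
\end{defn}

\begin{lem}\label{quiet}
Put $K=4h+5$.
\begin{enumerate}[leftmargin=*]
\item A node which is not a descendant of the point $x$ has at most $K$ children that are loud for $x$.
\item Let $v$ be quiet for all points of a non-empty chain $U$. Then $v$ and $v^-$ define the same column over $F|U$, and the column of every point descending from $v$ lies in the recurrent class of this column.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we may assume that the node is wide. At most one child is nested with $x$. Along the children on either side of $x$, the $1$-cell joining the child to $x$ is monotone by Lemma~\ref{siblings}, so it changes fewer than $h$ times. A loud child is next to such a change, or is the first or last child, or is equal or adjacent to the child nested with $x$.

For (2), Lemma~\ref{siblings} shows that $v^-$, $v$ and $v^+$ define the same column $M$. If $w$ descends from $v$ and has column $M'$, the chain $U\cup\{v^-,w,v^+\}$ shows that $M\to M'\to M$.
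\end{proof}

For points $x\prec x'$, let $\gamma_{xx'}\colon e_xg_{r_xl_{x'}}e_{x'}\Rightarrow f_{xx'}$ be the whiskered canonical $2$-cell. Straightening a chain along a convex subset by means of these $2$-cells will be called \emph{spinal straightening}. The $2$-cells which Construction~\ref{straightening} then assigns to non-consecutive points are again the $\gamma_{xx'}$. The resulting $2$-cells on triples with exactly two points $x\prec x'$ in the subset are therefore
\[
\lambda_{xx'w}=\mu_{xx'w}\circ(\gamma_{xx'}f_{x'w})
\qquad\text{and}\qquad
\rho_{wxx'}=\mu_{wxx'}\circ(f_{wx}\gamma_{xx'}).
\]

\begin{defn}
The \emph{frame} of $F$ consists of its spine, of the $1$-cells between all points, and of all $2$-cells $\lambda_{xx'w}$ and $\rho_{wxx'}$ in which $x$ and $x'$ have the same depth.
\end{defn}

\begin{prop}\label{frames}
The $n$-simplices of $N\cC$ have at most $(2R(n+1))^{O(n)}$ different frames.
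\end{prop}

\begin{proof}
There are $2^{O(n)}$ spines; fix one. Give $f_{xw}$, $\lambda_{xx'w}$ and $\rho_{wxx'}$ the \emph{weight} $\operatorname{depth}(x)+\operatorname{depth}(w)$. The number of weights is bounded. It thus suffices to count the possibilities for the cells of weight $t$, when those of smaller weight are known. We do this in three steps.

\smallskip
\emph{Step 1: cells with a quiet proper ancestor.} Fix a point $w$, a proper ancestor $v$ of $w$, and a side of $v$. Let $U$ be the chain of points of depth $t-\operatorname{depth}(w)$ on that side for which $v$ is quiet. This chain is known, as it depends on $1$-cells of smaller weight. Suppose that it is non-empty.

The spinal straightening of $F|U$ along $U$ is determined by the spine, and the column of $v$ over it consists of cells of smaller weight. By Lemma~\ref{quiet}(2) and Construction~\ref{straightening}, there are at most $R(n+1)$ possibilities for the column of $w$ over it. We record these $O(n)$ columns.

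\smallskip
\emph{Step 2: the remaining $1$-cells.} These are the $f_{xw}$ of weight $t$ such that every proper ancestor of either point is loud for the other. Group these pairs $x\prec w$ according to their parents $p,q$, and let $X_{pq}$ and $W_{pq}$ be the sets of first and second members in a group. By Lemma~\ref{quiet}(1) and the bound on the height, each $x$ allows $O(1)$ nodes $q$, and each $w$ allows $O(1)$ nodes $p$. Hence
\[
\sum_{p,q}\bigl(|X_{pq}|+|W_{pq}|\bigr)=O(n).
\]
If $p$ or $q$ is not wide, the group contains at most $2(|X_{pq}|+|W_{pq}|)$ pairs. If both are wide, then for each $1$-cell $b$ the set
\[
\{(x,w)\in X_{pq}\times W_{pq}\mid x\prec w,\ b\le f_{xw}\}
\]
is closed under moving $x$ to the left and $w$ to the right, by Lemma~\ref{siblings}. It is thus determined by a lattice path of length $|X_{pq}|+|W_{pq}|$. These $h$ sets determine the $1$-cells of the group. Altogether there are $2^{O(n)}$ possibilities.

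\smallskip
\emph{Step 3: the remaining $2$-cells.} We treat the $\lambda$'s, the case of the $\rho$'s being symmetric. By associativity in the spinal straightening, it suffices to determine $\lambda_{xx'w}$ when $x,x'$ are consecutive among the points of their depth.

If a proper ancestor of $w$ is quiet for both $x$ and $x'$, the cell was recorded in Step 1. If $w$ itself is quiet for both, then $\lambda_{xx'w}=\lambda_{xx'w^-}$ by Lemma~\ref{quiet}(2), so the cell is determined by working from left to right. Otherwise each ancestor of $w$ is loud for $x$ or for $x'$. By Lemma~\ref{quiet}(1) this leaves $O(1)$ points $w$ for each $x$. These $O(n)$ cells can be chosen in $2^{O(n)}$ ways.
\end{proof}

It remains to count the simplices with a given frame. The frame determines which nodes are quiet for which points, and hence the following notion.

\begin{defn}
A triple of points $x\prec y\prec z$ is \emph{critical} if, for each of its three members, every ancestor of that member is loud for at least one of the other two.
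\end{defn}

\begin{prop}\label{fibers}
Let a frame have $\kappa$ critical triples. The number of $n$-simplices with this frame is at most $2^{O(\kappa+n\log n)}$, and at most $2^{O(\kappa+n)}$ if $R$ is bounded.
\end{prop}

\begin{proof}
We determine the $\mu_{xyz}$ by induction on the total depth of the three points. Let $\cF$ be the set of simplices with the given frame and with given $2$-cells of total depth less than $t$.

Fix a point $w$, a proper ancestor $v$ of $w$, depths $d,d'$ with $d+d'+\operatorname{depth}(w)=t$, and one of the three positions in a triple. Let $\Lambda$ be the set of pairs of points $x\prec y$ of depths $d,d'$ such that $v$ is quiet for both and $w$ has the chosen position in $\{x,y,w\}$. Each member of $\cF$ defines a function on $\Lambda$, whose value is the $2$-cell on $\{x,y,w\}$. Let $\Phi$ be the set of these functions.

\smallskip
\emph{Claim.} For each $m\ge3$ there is a number $m'$, depending only on $m$, such that any $m'$ elements of $\Lambda$ include $m$ to which $\Phi$ has at most $R(2m)$ restrictions.

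\smallskip
List the pairs as $(x_i,y_i)$ with $x_1\preceq x_2\preceq\cdots$. Colour $i<j$ according to whether $x_j\prec y_i$, or $y_i\prec x_j$, or $x_j$ and $y_i$ are nested. No three indices $i<j<k$ are homogeneous of the last colour. Indeed, this would give $x_j=x_k$ if $d\le d'$ and $y_i=y_j$ if $d>d'$, and in both cases $x_j$ and $y_j$ would be nested. By Ramsey's theorem, for large $m'$ we find $m$ pairs of one of the following two kinds.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every $x_i$ precedes every $y_j$. We take the chain formed by these points and apply spinal straightening along the $x$'s and along the $y$'s. The resulting base is determined by the frame. The column of $v$ over it is determined by the frame and by the $2$-cells on the triples $\{x_i,y_j,v\}$.
\item We have $x_1\prec y_1\prec x_2\prec\dots\prec y_m$. This chain lies on one side of $v$, and we straighten along all of it, with identities as the $2$-cells $\gamma$ for consecutive points. The resulting base is again determined by the frame. By associativity, the column of $v$ over it is determined by the $2$-cells on the triples $\{x_i,y_i,v\}$ and $\{y_i,x_{i+1},v\}$.
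\end{enumerate}
All triples just listed have total depth less than $t$. Thus in both cases the base, which has at most $2m$ vertices, and the column of $v$ are the same for all members of $\cF$. By Lemma~\ref{quiet}(2) and Construction~\ref{straightening}, the column of $w$ lies in one fixed recurrent class. Straightening has not changed the $2$-cells on the triples $\{x_i,y_i,w\}$, so the claim follows.

\smallskip
Choose $m\ge3$ with $R(2m)<2^m$. The claim and Lemma~\ref{functions}(2) give $|\Phi|\le n^{O(1)}$ for $n\ge2$. If $R$ is bounded, choose instead $m>\max R$ and use Lemma~\ref{functions}(1) to get $|\Phi|=O(1)$.

There are $O(n)$ such families $\Phi$. We record one member of each, together with the $2$-cells on the critical triples of total depth $t$. Any remaining triple of total depth $t$ has a member $w$ which is itself quiet for the other two. By Lemma~\ref{quiet}(2) its $2$-cell is unchanged when $w$ is replaced by $w^-$. Such moves to the left preserve the total depth and eventually lead to a recorded triple. As $t$ takes boundedly many values, the bounds follow.
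\end{proof}

The exponent $3/2$ enters in the count of critical triples.

\begin{prop}\label{critical}
Every frame has $O(n^{3/2})$ critical triples. If $R$ is bounded, it has $O(n)$.
\end{prop}

\begin{proof}
Consider a critical triple. For each member and each of its ancestors $v$ other than the root, choose another member for which $v$ is loud. Note this choice, and the rank of $v$ among the at most $K$ children of its parent that are loud for the chosen member. These data, together with the three depths, form the \emph{type} of the triple. The number of types is bounded.

Let $(X,Y,Z)$ be uniformly distributed on the critical triples of one type, and write $\Ent$ for Shannon entropy. Let $Z_0,Z_1,\dots,Z_d=Z$ be the ancestors of $Z$, starting from the root. Each $Z_k$ with $k\ge1$ is a function of $(Z_{k-1},X)$ or a function of $(Z_{k-1},Y)$. One of the two terms on the left of
\[
\Ent(Z_k\mid Z_{k-1},X)+\Ent(Z_k\mid Z_{k-1},Y)\le\Ent(Z_k\mid Z_{k-1})
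\]
thus vanishes, which proves this inequality. Summing over $k$ gives
\[
\Ent(Z\mid X)+\Ent(Z\mid Y)\le\Ent(Z).
\]
For a given type, each of $X,Y,Z$ is a function of the other two. Therefore
\begin{align*}
2\Ent(X,Y,Z)&=\Ent(X)+\Ent(Z\mid X)+\Ent(Y)+\Ent(Z\mid Y)\\
&\le\Ent(X)+\Ent(Y)+\Ent(Z)\le3\log(n+1).
\end{align*}
Each type thus has at most $(n+1)^{3/2}$ triples.

Now suppose that $R\le A$. For a node $p$, let $L(p)$ be the set of children of $p$ which are loud for some point $x$ for which an ancestor of $p$ is quiet. We claim that $|L(p)|=O(1)$, and we may assume that $p$ is wide. Fix an ancestor $v$ of $p$, a side of $v$ and a depth, and let $U$ be the chain of points of this depth and side for which $v$ is quiet. By Lemma~\ref{quiet}(2), the children of $p$ define at most $A$ different columns over $F|U$. So, as $x$ ranges over $U$, the sequence of $1$-cells joining $x$ to the children of $p$ takes at most $h^A$ values. This sequence determines the at most $K$ children which are loud for $x$. The claim follows.

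For a point $x$, let $Q(x)$ be the set of points $w$ not nested with $x$ such that every ancestor of $w$ is loud for $x$ or lies in $L(p)$, where $p$ is its parent. Then $|Q(x)|=O(1)$.

Let $w$ be a member of a critical triple whose other members are $x$ and $y$. We show that $w\in Q(x)\cup Q(y)$. This is clear unless $w$ has both an ancestor quiet for $x$ and an ancestor quiet for $y$. In that case the two such ancestors closest to the root are distinct, by criticality; say that the one for $y$ is the closer. An ancestor of $w$ which is quiet for $x$ is then loud for $y$, and is a proper descendant of a node quiet for $y$. It thus lies in $L(p)$ for its parent $p$, and $w\in Q(x)$.

We obtain a self-map $\pi$ of the triple, without fixed points, such that $w\in Q(\pi(w))$ for each member $w$. Such a map on three elements has just one cycle, and a member $z$ of this cycle is reached from every member in at most two steps. Given $z$ there are therefore $O(1)$ possible triples.
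\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
The lower bounds are Proposition~\ref{lowerbounds}. The upper bounds $O(n)$ and $O(n^{3/2})$ follow from Propositions~\ref{frames}, \ref{fibers} and~\ref{critical}. If $\cC$ is locally posetal, a simplex is determined by its frame, and Proposition~\ref{frames} alone gives $O(n\log n)$.
\end{proof}

\section{The Duskin nerve of locally posetal $2$-categories}\label{section3}

Let $\cC$ be locally posetal. A simplex is now just a family of $1$-cells with $f_{ij}f_{jk}\le f_{ik}$. We relate the recurrence function to the inequalities \eqref{eight}.

\begin{prop}\label{pairs}
If $R$ is unbounded, then $\cC$ has a threshold pair. If $R$ is not bounded by a polynomial, then $\cC$ has a free pair.
\end{prop}

\begin{proof}
Take a recurrent class of size $R(m)$ over a base with at most $m$ vertices, and fix a member $M_0$. For each member $M$ choose extensions witnessing $M_0\to M\to M_0$, and let $u,v$ be their edges between the new vertices. At least $R(m)/h^2$ members have the same pair $(u,v)$. A column is determined by its restrictions to $V_-$ and $V_+$, so these members have at least $\sqrt{R(m)}/h$ restrictions to one of the two parts. The conclusions are invariant under reversing $1$-cells, so we may assume that this part is $V_-$.

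Regard the restrictions as a set $\Phi$ of functions from $V_-$ to $1$-cells, and let $e'$ be an idempotent power of $vu$. Since $\varphi(i)vu\le\psi(i)$ for all $\varphi,\psi\in\Phi$, we have
\begin{equation}\label{columns}
f_{ij}\varphi(j)\le\varphi(i)\ \text{ for }i<j,\qquad\text{and}\qquad\varphi(i)e'\le\psi(i)\ \text{ for all }i.
\end{equation}

Suppose that $R$ is not bounded by a polynomial. Lemma~\ref{functions}(2) provides arbitrarily large sets $S$. By Ramsey's theorem we may assume that all $b_s$ are equal to one $1$-cell $b$, and that all edges within $S$ are equal to one $1$-cell $k$. Choose $\varphi$ taking the value $b$ at exactly every second element of $S$. If $S$ is large, $\varphi$ takes some value $c\ne b$ twice on $S$. All four ordered pairs of values from $\{b,c\}$ then occur along $S$, so \eqref{columns} shows that $kb$ and $kc$ lie below both $b$ and $c$. The same follows for an idempotent power $e$ of $k$. At a place where $\varphi$ has the value $c$, another member of $\Phi$ has the value $b$, which gives the four inequalities for $e'$. So $(b,c)$ is a free pair.

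Suppose only that $R$ is unbounded. Apply Lemma~\ref{functions}(1), and colour $p<q$ by the order of $s_p$ and $s_q$, the edge between them, and the values $\varphi_p(s_p)$, $\varphi_p(s_q)$ and $\varphi_q(s_p)$. By Ramsey's theorem and reindexing, we obtain $s_1<\dots<s_5$, with all edges between them equal to some $k$, and functions such that
\[
\varphi_p(s_q)=c\ \text{ for }q<p,\qquad\varphi_p(s_p)=a,\qquad\varphi_p(s_q)=b\ \text{ for }q>p,
\]
where $a,b,c$ are not all equal. All three values occur at $s_3$, so each of $ae',be',ce'$ lies below each of $a,b,c$. Let $e$ be an idempotent power of $k$. Applying \eqref{columns} repeatedly to $\varphi_3$ gives
\[
eb\le a,\quad eb\le b,\quad eb\le c,\quad ea\le c,\quad ec\le c.
\]
If $b\ne c$, then $(b,c)$ is a threshold pair. If $b=c$, then $ea=eea\le eb\le a$, and $(a,b)$ is even a free pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
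Given $e,b,c,e'$, take $m$ vertices with all edges equal to $e$, followed by $m$ vertices with all edges equal to $e'$, and join the two groups by an $m\times m$ matrix with entries in $\{b,c\}$. If all of \eqref{eight} holds, each of the $2^{m^2}$ matrices gives a simplex. If only $ce'\le b$ may fail, each of the $(m+1)^m$ matrices with rows of the form $b,\dots,b,c,\dots,c$ gives a simplex. The case of $ec\le b$ is symmetric. This proves the lower bounds.

The upper bound $O(n^2)$ holds because a simplex is determined by its edges. The other two follow from Proposition~\ref{pairs} and Theorem~\ref{ThmB}.
\end{proof}

\begin{ex}\label{examples}
The three cases of Theorem~\ref{ThmC} all occur.
\begin{enumerate}[leftmargin=*]
\item If every idempotent satisfies $\id\le e$, there is no threshold pair, since the four inequalities for $e$ or the four for $e'$ would give $b\le c\le b$. This covers the objects of $\Theta_2$ and the Catalan example, which in our convention is the ordered monoid $([1],\max,0)$.
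\item Take two objects $x,y$ with $\Map(x,y)=[1]$, $\Map(y,x)=\varnothing$ and $\Map(y,y)=[0]$. Let $\Map(x,x)$ be the discrete monoid $\{\id,e\}$, where $e$ is idempotent and acts on $[1]$ as the constant $0$. There is a threshold pair but no free pair, so $\log|N_n\cC|=\Theta(n\log n)$.
\item The ordered monoid $([1],\min,1)$ has a free pair, with $e=e'=0$.
\end{enumerate}
\end{ex}

\section{Complicial sets of subquadratic growth}\label{section4}

A \emph{complicial set} is a simplicial set with marked, or \emph{thin}, simplices which has the extension property for the complicial horn inclusions $\Lambda^k[m]\to\Delta^k[m]$ and the complicial thinness extensions; see \cite{VerityI,Riehl}. We do not assume saturation. We use two results of Verity.
\begin{itemize}[leftmargin=*]
\item Stratified simplicial sets carry a model structure in which the cofibrations are the inclusions, the fibrant objects are the complicial sets, and the complicial horn inclusions are acyclic \cite[\textsection6]{VerityI}.
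\item A stratified simplicial set is the Street nerve of a strict $\omega$-category if its thin edges are degenerate, inner complicial horns have unique fillers, and it has the extension property for inner thinness extensions \cite[Thm.~266]{VerityAMS}.
\end{itemize}

\begin{lem}\label{unique}
Let $X$ be a levelwise finite complicial set in which some inner complicial horn has two different fillers. Then $\log|X_n|=\Omega(n^2)$.
\end{lem}

\begin{proof}
Let $\sigma\ne\sigma'\colon\Delta^k[m]\to X$ be the fillers, and choose a path object $X\to PX\to X\times X$. Lifting the horn inclusion against the fibration $PX\to X\times X$ gives a homotopy $\eta\colon\Delta^k[m]\to PX$ from $\sigma$ to $\sigma'$ which is constant on the horn, and in particular on all vertices.

Let $n+1=(m+1)^2t$. Divide $[n]$ into $m+1$ consecutive blocks of size $(m+1)t$, and let $\pi\colon[n]\to[m]$ collapse the blocks. For $0\le a,b<t$, consider the $m$-face whose $i$-th vertex has position $a+ib$ in the $i$-th block, for $0\le i\le m$. Any two of these $t^2$ faces share at most one vertex. Let $A\subset\Delta[n]$ be their union, with the minimal stratification.

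Given any set of these faces, define $A\to PX$ to be $\eta$ on the faces in the set and the constant homotopy at $\sigma$ on the others. Evaluation $PX\to X$ at the source is an acyclic fibration, so this map extends to a homotopy $\Delta[n]\to PX$ starting at $\sigma\pi$. Its target is an $n$-simplex which restricts to $\sigma'$ on the faces in the set and to $\sigma$ on the other faces of $A$. Hence $|X_n|\ge2^{t^2}$.
\end{proof}

\begin{lem}\label{highercells}
Let $X$ be the Street nerve of a strict $\omega$-category with a non-identity $k$-cell for some $k\ge3$. Then $|X_n|\ge2^{\Omega(n^2)}$.
\end{lem}

\begin{proof}
By Steiner's theory \cite{Steiner}, the $\omega$-functors from the $n$-th oriental to the free $k$-cell correspond to the chain maps, preserving augmentation and positivity, from the normalized chains of $\Delta[n]$ to the cellular chains of the $k$-globe. Such a map is given by non-negative integer cochains $z_0,\dots,z_k$ and $\varphi_0,\dots,\varphi_{k-1}$ on $\Delta[n]$ with
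\[
z_0=1,\qquad\varphi_j\le z_j,\qquad\delta\varphi_j=z_{j+1}.
\]
Here $\varphi_j$ and $z_j-\varphi_j$ are the coefficients of the target and source $j$-cell of the globe, and $z_k$ is the coefficient of its top cell.

Let $n+1=kt$, and divide $[n]$ into consecutive blocks $B_0,\dots,B_{k-1}$ of size $t$. For $j\le k-1$, let $z_j$ be the indicator function of the $j$-faces having one vertex in each of the last $j$ blocks and one vertex in an earlier block. For $j\le k-2$, let $\varphi_j$ be the indicator function of the $j$-faces having one vertex in each of the last $j+1$ blocks. Then $\varphi_j\le z_j$, and $\delta\varphi_j=z_{j+1}$ because the terms that delete two vertices of the same block cancel.

The support of $z_{k-1}$ is the product of the blocks. Order it as $B_0\times B_1^{\op}\times B_2\times B_3^{\op}\times\cdots$, and let $\varphi_{k-1}$ be the indicator function of a non-empty up-set $U$. The cochain $z_k=\delta\varphi_{k-1}$ vanishes on faces missing a block. On a face meeting $B_i$ in $b<b'$ and each other block once, its value is
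\[
(-1)^i\bigl(\varphi_{k-1}(\dots,b',\dots)-\varphi_{k-1}(\dots,b,\dots)\bigr)\in\{0,1\}.
\]
We thus get an $\omega$-functor to the free $k$-cell, and by composition an $n$-simplex of $X$.

A $k$-face of this simplex carries the given $k$-cell if $z_k=1$ on it, and an identity if $z_k=0$. So the simplex determines $z_k$, and hence $U$. The product has $t^k$ elements in at most $kt$ ranks, so it contains an antichain of size at least $t^{k-1}/k$. It therefore has at least $2^{t^2/k}-1$ non-empty up-sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
The four cases exclude each other. Assume that (4) fails. By Lemma~\ref{unique}, inner complicial horns have unique fillers in $X$.

Unmark all non-degenerate thin edges. This does not affect the inner horns, nor the inner thinness extensions of dimension at least $3$, since these involve no non-degenerate thin edge. In dimension $2$, a thin triangle whose inner horn is degenerate is itself totally degenerate, by uniqueness of fillers; so that thinness condition holds too. By Verity's theorem, the simplicial set $X$ is the Street nerve of a strict $\omega$-category. By Lemma~\ref{highercells} this is a $2$-category, and it is finite because $X_2$ is. Thus, leaving aside the empty case, $X\cong N\cC$ with $\cC$ as in Section~\ref{section1}.

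By Theorem~\ref{ThmB} and Lemma~\ref{loopfree}, the hom-categories of $\cC$ are loop-free, and either (3) holds or $\log|X_n|=O(n)$. Assume the latter.
\begin{itemize}[leftmargin=*]
\item If $\cC$ has a non-identity $2$-cell $b\Rightarrow c$, then $b\ne c$. The $\binom{2m}{m}$ monotone $m\times m$ matrices with entries $b,c$ give distinct $(2m-1)$-simplices, as in \cite{OR}. So (2) holds.
\item If $\cC$ is a $1$-category with morphisms $\alpha\colon x\to y$ and $\beta\colon y\to x$, where $\alpha$ is not an identity, then the pairs $(\alpha,\beta)$ and $(\id_x,\id_x)$ combine to $2^m$ simplices of dimension $2m$. So (2) holds.
\item Otherwise $\cC$ is a finite loop-free category, and $X$ has finitely many non-degenerate simplices. If $\nu_k$ of them have dimension $k$, then $|X_n|=\sum_k\nu_k\binom nk$, and (1) holds.
\end{itemize}
Finally, the nerve of $[0]$, Example~\ref{examples} and Proposition~\ref{threehalves} provide the required examples.
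\end{proof}

\appendix

\section{An explicit $2$-category of exponent $3/2$}\label{appendix}

A graph with $n$ edges has $O(n^{3/2})$ triangles, and this is sharp. We construct a $2$-category in which the vertices of a simplex encode the edges of a graph, and each triangle of the graph allows a choice between two $2$-cells.

\begin{const}
Let $M=\{1,u,e\}$ be the commutative monoid in which $u^2=u$ and $e$ is absorbing. Let $D=\{0,t,s\}$ be the poset with $0<t$ and $0<s$, and let $\sigma\colon D\to D$ fix $0$ and send $t$ and $s$ to $s$. We use three actions of $M$:
\begin{itemize}[leftmargin=*]
\item the \emph{fine} action on $D$, where $u$ acts as $\sigma$ and $e$ as the constant $0$;
\item the \emph{coarse} action on $D$, where $u$ acts as the identity and $e$ as $\sigma$;
\item the \emph{erasing} action on $[1]$, where $u$ and $e$ act as the constant $0$.
\end{itemize}
The first two commute with each other.

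Let $P=[1]\times D\times[1]$, and let $\tau$ be its maximal element $(1,t,1)$. The left action of $M$ on the three factors is erasing, fine and trivial, and the right action is trivial, coarse and erasing.

Let $W$ be $P\times P$ with a new least element $\bot$. The monoid $M$ acts from the left on the first factor and from the right on the second, and fixes $\bot$. For $p,q\in P$ put $pq=(p,q)$ if the last coordinate of $p$ and the first coordinate of $q$ are both $1$, and $pq=\bot$ otherwise. This product is monotone and compatible with the outer actions, and $(pm)q=\bot=p(mq)$ for $m\ne1$.

Let $\overline E$ be the poset obtained by placing $W$ below $D$, where $M$ acts on $D$ coarsely from the left and finely from the right. These data define a locally posetal $2$-category $\overline\cC$ with objects $x,y,z$. Each object has the discrete monoid $M$ as its endomorphisms,
\[
\Map(x,y)=\Map(y,z)=P,\qquad\Map(x,z)=\overline E,
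\]
and the other hom-categories are empty.

Finally, let $E$ be obtained from $\overline E$ by adding a second morphism $\omega\colon(\tau,\tau)\to t$, whose composite with any non-identity morphism lies in $\overline E$. Let $u$ and $e$ act on either side through the projection $E\to\overline E$, followed by their action on $\overline E\subset E$. Replacing $\overline E$ by $E$ gives a finite $2$-category $\cC$.
\end{const}

\begin{prop}\label{threehalves}
This $2$-category satisfies $\log|N_n\cC|=\Theta(n^{3/2})$.
\end{prop}

\begin{proof}
\emph{The lower bound.} Take three lexicographically ordered copies $I<J<K$ of $\{1,\dots,m\}^2$, lying over $x$, $y$ and $z$. An edge within one copy is $u$ if the first coordinates of its ends agree, and $e$ otherwise. Let $\delta(p,q)\in D$ be $0$, $t$ or $s$ according as $p>q$, $p=q$ or $p<q$. For $i=(a,b)\in I$, $j=(b',c)\in J$ and $k=(c',a')\in K$ put
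\[
f_{ij}=(1,\delta(b,b'),1),\qquad f_{jk}=(1,\delta(c,c'),1),\qquad f_{ik}=\delta(a,a').
\]
We have $\sigma\delta(p',q)\le\delta(p,q)$ for $p<p'$, and $\sigma\delta(p,q)\le\delta(p,q')$ for $q<q'$. Since $0$ is least in $D$ and $W$ lies below $D$, these edges form a simplex of $N\overline\cC$.

At each of the $m^3$ triples with $(a,b,c)=(a',b',c')$, choose either of the two $2$-cells $(\tau,\tau)\Rightarrow t$. Among any four vertices, two consecutive ones lie in the same copy. The source of the associativity equation thus has a factor $u$ or $e$, and differs from $(\tau,\tau)$. Parallel $2$-cells with such a source are equal, so every choice gives a simplex. Hence $|N_{3m^2-1}\cC|\ge2^{m^3}$.

\smallskip
\emph{The upper bound for edges.} We check that $\overline\cC$ has no free pair. Its two members would have the same image under some left action, and the same image under some right action, and these images would lie below both members. This is impossible in the discrete poset $M$. It is impossible in $D$, because the coarse action only identifies $t$ with $s$, and $s\not\le t$. It is then impossible in $P$, where each outer coordinate is preserved by one of the actions. Likewise each factor of $P\times P$ is preserved by one of the actions, and the three parts $\{\bot\}$, $P\times P$ and $D$ of $\overline E$ are invariant. By Theorem~\ref{ThmC}, there are $2^{O(n\log n)}$ choices for the edges of an $n$-simplex.

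\smallskip
\emph{The upper bound for $2$-cells.} Fix the edges, and let $I<J<K$ be the sets of vertices over $x,y,z$. Within each set, call two vertices \emph{twins} if their edge is $1$, and say that they lie in the same \emph{block} if their edge is not $e$. As $M$ is discrete, these are equivalence relations.

The $2$-cells on triples $i<i'<k$ with $i,i'\in I$ and $k\in K$ are determined by those with $i'=i+1$. A choice requires $f_{i+1,k}\in W$ and $f_{ik}\in D$. Since $D$ is invariant and upward closed, this happens for at most one $i$ for each $k$. Triples with two vertices in $K$ are symmetric. These $2$-cells account for $O(n)$ binary choices.

The remaining choices occur at the triples $(i,j,k)$ with $f_{ij}=f_{jk}=\tau$ and $f_{ik}=t$, which we call \emph{special}. The coarse action of $e$ sends $t$ to $s\not\le t$. In a special triple, therefore, $i$ determines the block of $j$, $j$ determines the block of $k$, and $k$ determines the block of $i$. The three blocks thus form a triangle in a graph on the blocks which has at most one edge for each vertex of the simplex. There are $O(n^{3/2})$ such triangles, and it remains to show that two special triples $(i,j,k)$ and $(i',j',k')$ in the same blocks carry the same $2$-cell.

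Put $i''=\min(i,i')$, $j''=\max(j,j')$ and $k''=\max(k,k')$. The coarse action of $u$ is trivial and $t$ is maximal, so both $f_{ij''}$ and $f_{i'j''}$ have middle coordinate $t$. The fine action of $u$ sends $t$ to $s\not\le t$, so $i$ and $i'$ are twins. The same argument with $k''$ shows that $j$ and $j'$ are twins, and with $i''$ that $k$ and $k'$ are twins. Since $\tau$ and $t$ are maximal, all of
\[
(i,j,k),\ (i'',j,k),\ (i'',j,k''),\ (i'',j',k''),\ (i'',j',k'),\ (i',j',k')
\]
are special. Two consecutive triples in this list are equal or span a tetrahedron. Its other two $2$-cells are endomorphisms, and hence identities, so associativity shows that the two triples carry the same $2$-cell.
\end{proof}

\end{document}
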